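\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cond}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm Var}}

\begin{document}

\title{\Large\bf A short proof of the coupling estimates for subcritical and critical CBI processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the total variation estimates of Chen and Ma for subcritical and critical CBI processes with jumps. An identity between Laplace transforms shows that the population created by one unit of time of immigration has a law with a uniform component. A linear recursion then gives the estimates. The branching L\'evy measure only has to be nonzero, and the factor $t^{-1/2}$ improves to $t^{-1}$. Exponential convergence in the subcritical case and a criterion for the strong Feller property are by-products.
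\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Fix $\beta\le0$, $b>0$ and a measure $\nu$ on $(0,\infty)$ with $\int_0^\infty(\xi\wedge\xi^2)\,\nu(d\xi)<\infty$. Consider the branching mechanism
\[
\Psi(\lambda)=-\beta\lambda+\int_0^\infty(e^{-\lambda\xi}-1+\lambda\xi)\,\nu(d\xi),\qquad\lambda\ge0,
\]
and the flow $v_t(\lambda)$ determined by
\begin{equation}\label{ode}
\frac{\partial}{\partial t}v_t(\lambda)=-\Psi(v_t(\lambda)),\qquad v_0(\lambda)=\lambda .
\end{equation}
We have $v_{r+s}=v_r\circ v_s$, and $t\mapsto v_t(\lambda)$ is positive and nonincreasing for $\lambda>0$. The formulas
\begin{align}
\int_{\R_+}e^{-\lambda u}Q_t(x,du)&=e^{-xv_t(\lambda)},\label{CB}\\
\int_{\R_+}e^{-\lambda u}P_t(x,du)&=\exp\Big\{-xv_t(\lambda)-b\int_0^tv_s(\lambda)\,ds\Big\}\label{CBI}
\end{align}
define two Markov semigroups on $\R_+=[0,\infty)$; see Li \cite[Chapter 3]{Li11}. The first belongs to a \emph{continuous-state branching process} (CB process), and the second to a \emph{CB process with immigration} (CBI process). They are \emph{subcritical} if $\beta<0$ and \emph{critical} if $\beta=0$. We write $\tv{m}=|m|(\R_+)$ for a finite signed measure $m$, and study the decay of $\tv{P_t(x,\cdot)-P_t(y,\cdot)}$.

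Two copies of the CBI process can be constructed so that their difference is a CB process. Under Grey's condition $\int^\infty d\lambda/\Psi(\lambda)<\infty$ this difference reaches zero, and Li and Ma \cite{LM15} deduced total variation bounds and the strong Feller property. Li, Li, Wang and Zhou \cite{LLWZ} proved exponential ergodicity with an overlap condition on $\nu$ and its translates as an alternative to Grey's condition. Their theorem requires a Lyapunov function, which subcriticality provides. Recently, Chen and Ma \cite{CM26} treated the subcritical and critical cases together under the following hypothesis.

\begin{cond}\label{condA}
On some nondegenerate compact interval $B\subset(0,\infty)$, the measure $\nu$ has a bounded density $q$ with $\int_Bq(\xi)^{-1}d\xi<\infty$.
\end{cond}

\begin{thrm}[Chen and Ma {\cite[Theorem 1.4]{CM26}}]\label{thmCM}
Under Condition \ref{condA}, one can find $C>0$ such that, whenever $x,y\in\R_+$ and $t>1$,
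\[
\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le\frac{C}{\sqrt t}\times
\begin{cases}
1+|x-y|,&\beta<0,\\[2pt]
1+|x-y|\int_0^tv_s(1)\,ds,&\beta=0.
\end{cases}
\]
In the second case $t^{-1/2}\int_0^tv_s(1)\,ds\to0$ as $t\to\infty$.
\end{thrm}

Their proof adapts the method of F.-Y. Wang \cite{W11} for Ornstein--Uhlenbeck processes. It constructs a cluster representation on path space, conditions on a truncated process, applies the Palm formula, and estimates negative moments of an occupation integral. Since the theorem concerns only the laws \eqref{CBI}, the following question is natural.

\smallskip
{\bf Question:} {\it Can Theorem \ref{thmCM} be derived directly from \eqref{CBI}, and does it need any regularity of $\nu$?}

\subsection{Main results}

Our only assumption is $\nu\ne0$. It cannot be dropped: for $\nu=0$ the process is deterministic, and the distance equals $2$ for all $t$ when $x\ne y$.

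\begin{thrm}\label{main}
Let $\nu\ne0$. There exists $C_1>0$, depending only on $(\beta,\nu,b)$, for which the following bounds hold whenever $x,y\in\R_+$ and $t\ge1$.
\begin{enumerate}
\item[(i)] If $\beta<0$, then
\[
\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le\frac{C_1(1+|x-y|)}{t}.
\]
\item[(ii)] If $\beta=0$, then
\[
\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le\frac{C_1}{t}\Big(1+|x-y|\int_0^tv_s(1)\,ds\Big),
\]
and $\int_0^tv_s(1)\,ds\le c_0^{-1}\log(1+c_0t)$, where $c_0=\Psi(1)>0$.
\end{enumerate}
\end{thrm}

Condition \ref{condA} forces $q>0$ almost everywhere on $B$, so $\nu\neq0$. Hence Theorem \ref{main} contains every assertion of Theorem \ref{thmCM}. The next two results are by-products of its proof.

\begin{thrm}\label{rates}
Let $\nu\ne0$. There exist $C_2,\kappa>0$ for which the following bounds hold whenever $x\ge y\ge0$ and $t>0$.
\begin{enumerate}
\item[(i)] If $\beta<0$, then $\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le C_2(1+x-y)e^{-\kappa t}$.
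\item[(ii)] If $\beta=0$, then
\[
e^{-x-b/c_0}(x-y)v_{2t}(1)\le\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le C_2\big(e^{-\kappa t}+(x-y)v_t(1)\big).
\]
\end{enumerate}
\end{thrm}

\begin{exam}
Let $\beta=0$ and $0<c_1:=\frac12\int_0^\infty\xi^2\nu(d\xi)<\infty$. Then $\Psi(u)\le c_1u^2$, so \eqref{ode} and \eqref{vbound} below give $(1+c_1t)^{-1}\le v_t(1)\le(1+c_0t)^{-1}$. For fixed $x\ne y$, the distance is therefore of exact order $1/t$ as $t\to\infty$. This covers $\Psi(\lambda)=\lambda\log(1+\lambda)$, for which \cite[Example 2]{CM26} gives $O(t^{-1/2}\log t)$. It also covers the Dirac measure $\nu=\delta_1$, for which both Grey's condition and Condition \ref{condA} fail.
\end{exam}

\begin{thrm}\label{feller}
If $\nu(0,\infty)=\infty$, then $P_t$ is strong Feller for every $t>0$.
\end{thrm}

Theorems \ref{rates}(i) and \ref{feller} contain \cite[Theorems 1.6 and 1.8]{CM26}, whose hypotheses imply $\nu\ne0$ and $\nu(0,\infty)=\infty$, respectively. For a pathwise treatment of the strong Feller property of nonlinear branching processes, see Li, Zheng and Zhou \cite{LZZ26}.

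\begin{remark}
The proof of Theorem \ref{main} has two parts, and each draws on earlier ideas.

(a) We first show that $P_1(0,\cdot)$ has a uniform component. No density of $\nu$ is needed because $\Psi(\lambda)/\lambda$ is the exponent of a subordinator whose L\'evy measure $\nu(u,\infty)\,du$ always has one. This factorization of $\Psi$ is classical. Keller-Ressel and Mijatovi\'c \cite{KM12} expressed the L\'evy measure of the limit law of a CBI process through the associated scale function, and Lemma \ref{levy} is a finite-time relative of their result. Chazal, Loeffen and Patie \cite{CLP18} used the same objects to study transition densities under Grey's condition and analyticity assumptions. Obtaining a uniform component from a convolution square is a standard device of renewal theory; see Asmussen \cite[Chapter VII]{A03}.

(b) We then cut the immigration into independent batches, one for each unit of time. This is the skew convolution identity of Li \cite{Li11}. Each batch is uniformly distributed with a fixed probability, and we use the most recent uniform batch to absorb the difference of the two processes. That difference is a CB process, as in \cite{LM15}. The closest earlier argument is the proof of \cite[Theorem 1.6]{CM26}, inspired by J. Wang \cite{W12}, where the difference is absorbed by the first cluster jump under a regularity assumption on the jump law. The use of $1-e^{-u}$ to bring in $v_s(1)$, and the comparison \eqref{vbound}, are also taken from \cite{CM26}. No result of that paper is assumed.
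\end{remark}

\section{The uniform component of CBI processes}

From now on $\nu\ne0$, so $\Psi>0$ on $(0,\infty)$. Besides \eqref{ode}--\eqref{CBI}, we use two textbook facts; see \cite[Chapters 1, 3 and 5]{SSV12}. First, a measure on $\R_+$ whose Laplace transform is finite on $(0,\infty)$ is determined by that transform. Second, a probability law on $\R_+$ with Laplace transform $e^{-F}$ is infinitely divisible if and only if
\[
F(\lambda)=a\lambda+\int_0^\infty(1-e^{-\lambda u})\,m(du),\qquad a\ge0,\quad\int_0^\infty(1\wedge u)\,m(du)<\infty,
\]
and every such $F$ is the Laplace exponent of a subordinator.

The laws $Q_t(x,\cdot)$ and $P_t(0,\cdot)$ are infinitely divisible, as one sees by replacing $x$ with $x/n$ and $b$ with $b/n$. We may therefore write
\begin{align*}
v_t(\lambda)&=h_t\lambda+\int_0^\infty(1-e^{-\lambda u})\,\pi_t(du),\\
U_t(\lambda):=\int_0^tv_s(\lambda)\,ds&=a_t\lambda+\int_0^\infty(1-e^{-\lambda u})\,\Pi_t(du).
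\end{align*}
The L\'evy measure of $P_t(0,\cdot)$ is $b\Pi_t$.

\begin{lemma}\label{levy}
For every $t>0$, the measure $\Pi_t$ is nonzero and absolutely continuous.
\end{lemma}

\begin{proof}
By concavity in $\lambda$, the function $s\mapsto2v_s(1)-v_s(2)$ is nonnegative. Its derivative at $s=0$ is $\Psi(2)-2\Psi(1)=\int_0^\infty(1-e^{-\xi})^2\nu(d\xi)>0$. Hence $2U_t(1)>U_t(2)$, so $U_t$ is not linear and $\Pi_t\ne0$.

Put $\bar\nu(u)=\nu(u,\infty)$ and $\bar\pi(u)=\pi_t(u,\infty)$. For $\lambda>0$, Fubini's theorem gives
\begin{align*}
\varphi(\lambda)&:=\frac{\Psi(\lambda)}{\lambda}=-\beta+\int_0^\infty(1-e^{-\lambda u})\bar\nu(u)\,du,\\
g(\lambda)&:=\frac{v_t(\lambda)}{\lambda}=h_t+\int_0^\infty e^{-\lambda u}\bar\pi(u)\,du .
\end{align*}
Differentiating $U_t(v_r(\lambda))=\int_r^{r+t}v_s(\lambda)\,ds$ at $r=0$ yields $\Psi(\lambda)U_t'(\lambda)=\lambda-v_t(\lambda)$, that is,
\begin{equation}\label{identity}
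\varphi\,U_t'=1-g .
\end{equation}
Differentiate in $\lambda$ and divide by $\varphi$:
\[
(-U_t'')+\frac1\varphi\,(-g')=\frac1\varphi\,U_t'\,\varphi' .
\]
Here $1/\varphi=\int_0^\infty e^{-r\varphi}dr$ is the Laplace transform of a positive measure $W$ on $\R_+$, namely the potential measure of the subordinator with L\'evy measure $\bar\nu(u)\,du$, killed at rate $-\beta$. The other four functions are also Laplace transforms of positive measures, found by differentiating under the integral sign. All five are finite on $(0,\infty)$, so by uniqueness
\[
u^2\Pi_t(du)+W*\big(u\bar\pi(u)\,du\big)=W*\big(a_t\delta_0+u\Pi_t(du)\big)*\big(u\bar\nu(u)\,du\big).
\]
The right side is absolutely continuous because its last factor is. It dominates $u^2\Pi_t(du)$, so $\Pi_t$ is absolutely continuous.
\end{proof}

\begin{prop}\label{uniform}
There exist $p\in(0,1)$ and probability measures $\eta,\gamma$ on $\R_+$ such that $\eta$ is uniform on an interval of length $\ell\in(0,1]$ and
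\begin{equation}\label{split}
P_1(0,\cdot)=p\,\eta+(1-p)\,\gamma .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{levy}, there is a bounded integrable $f\ge0$, vanishing on $(-\infty,0]$, with $\|f\|_1>0$ and $f(u)\,du\le b\Pi_1(du)$. Splitting the L\'evy measure, we write $P_1(0,\cdot)$ as the convolution of a probability measure $\rho$ and the compound Poisson law with L\'evy measure $f(u)\,du$. Keeping only the term with two jumps, we get
\[
P_1(0,du)\ge\frac12e^{-\|f\|_1}\Big(\int_{\R_+}(f*f)(u-w)\,\rho(dw)\Big)du .
\]
Since $f\in L^1\cap L^\infty$, the function $f*f$ is bounded and continuous. So the density on the right is continuous and has positive integral. It is thus bounded below by a positive constant on some interval, and \eqref{split} follows.
\end{proof}

\section{Proof of main results}

\subsection{A total variation estimate}

\begin{prop}\label{key}
Let $p$ and $\ell$ be as in Proposition \ref{uniform}. For $x,y\in\R_+$, $t>0$ and $n=\lfloor t\rfloor$,
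\begin{equation}\label{keybound}
\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le2(1-p)^n+\frac{4|x-y|}{\ell}\sum_{k=0}^{n-1}p(1-p)^kv_{t-k}(1).
\end{equation}
\end{prop}

\begin{proof}
Recall that the norm of a signed measure does not increase when we apply a Markov kernel or convolve with a probability measure. We may assume $z:=x-y\ge0$. By \eqref{CB},
\[
\Delta_s:=Q_s(x,\cdot)-Q_s(y,\cdot)=Q_s(y,\cdot)*\big(Q_s(z,\cdot)-\delta_0\big).
\]
For $u\ge0$ we have $\tv{\delta_u*\eta-\eta}=2\min\{1,u/\ell\}\le4(1-e^{-u})/\ell$. Integrating against $Q_s(z,du)$ gives
\begin{equation}\label{absorb}
\tv{\Delta_s*\eta}\le\frac4\ell\big(1-e^{-zv_s(1)}\big)\le\frac{4z}{\ell}\,v_s(1).
\end{equation}

The Laplace transform of $mQ_k$ at $\lambda$ equals that of $m$ at $v_k(\lambda)$. Consequently $(m_1*m_2)Q_k=(m_1Q_k)*(m_2Q_k)$. Also, for $0\le k\le n$, the law $\mu_k:=P_{t-k}(0,\cdot)Q_k$ has Laplace transform $\exp\{-b\int_k^tv_s(\lambda)\,ds\}$. Comparing transforms, we find
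\[
P_t(x,\cdot)-P_t(y,\cdot)=\Delta_t*\mu_0,\qquad
\mu_k=\big(P_1(0,\cdot)Q_k\big)*\mu_{k+1}\quad(0\le k<n).
\]
Insert \eqref{split} in the second identity and use $\Delta_t=\Delta_{t-k}Q_k$ to obtain
\[
\Delta_t*\mu_k=p\,\big((\Delta_{t-k}*\eta)Q_k\big)*\mu_{k+1}+(1-p)\,(\gamma Q_k)*\Delta_t*\mu_{k+1}.
\]
By \eqref{absorb}, the numbers $d_k=\tv{\Delta_t*\mu_k}$ therefore satisfy
\[
d_k\le p\,\frac{4z}{\ell}\,v_{t-k}(1)+(1-p)\,d_{k+1},\qquad0\le k<n .
\]
Iterating from $k=0$ and using $d_n\le2$ proves \eqref{keybound}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $0\le k\le n-1$. Then $t-k\ge1$, so $t\le(k+1)(t-k)$. Since $s\mapsto v_s(1)$ is nonincreasing,
\[
v_{t-k}(1)\le\frac1{t-k}\int_0^{t-k}v_s(1)\,ds\le\frac{k+1}{t}\int_0^tv_s(1)\,ds .
\]
Moreover $\sum_{k\ge0}(k+1)p(1-p)^k=1/p$ and $(1-p)^n\le(1+np)^{-1}\le(pt)^{-1}$. Thus \eqref{keybound} gives, for every $\beta\le0$,
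\[
\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le\frac{4}{p\ell\,t}\Big(1+|x-y|\int_0^tv_s(1)\,ds\Big).
\]

If $\beta<0$, then $\Psi(u)\ge-\beta u$ implies $v_s(1)\le e^{\beta s}$. The integral is at most $1/|\beta|$, which proves (i).

If $\beta=0$, then $\Psi(u)/u^2$ is nonincreasing, because $(e^{-w}-1+w)/w^2=\int_0^1(1-r)e^{-rw}dr$. Hence $\Psi(u)\ge c_0u^2$ for $0\le u\le1$. By \eqref{ode}, the derivative of $1/v_s(1)$ is at least $c_0$, so
\begin{equation}\label{vbound}
v_s(1)\le\frac1{1+c_0s}.
\end{equation}
Integrating over $[0,t]$ completes the proof of (ii). \qed

\subsection{Proof of Theorems \ref{rates} and \ref{feller}}

\begin{proof}[Proof of Theorem \ref{rates}]
Write $1-p=e^{-2\theta}$ with $\theta>0$. The first term in \eqref{keybound} is at most $2e^{-2\theta(t-1)}$, so for the upper bounds only the sum has to be estimated.

(i) Let $\kappa=\min\{\theta,|\beta|\}$. Then $v_{t-k}(1)\le e^{-\kappa(t-k)}\le e^{\theta k}e^{-\kappa t}$, and the sum is at most $e^{-\kappa t}\sum_{k\ge0}e^{-\theta k}$.

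(ii) Now $\varphi(0+)=0$, so $\varphi(v_s(1))\to0$ by \eqref{vbound}. Hence $A:=\int_0^\infty(\varphi(v_s(1))-\theta)^+ds$ is finite. By \eqref{ode},
\[
v_{t-k}(1)=v_t(1)\exp\Big\{\int_{t-k}^t\varphi(v_s(1))\,ds\Big\}\le e^{A+\theta k}v_t(1),
\]
and the sum is at most $e^Av_t(1)\sum_{k\ge0}e^{-\theta k}$.

For the lower bound, test against $u\mapsto e^{-\lambda u}$ with $\lambda=v_t(1)$. We have $v_t(\lambda)=v_{2t}(1)\le1$, and $U_t(\lambda)\le t\lambda\le1/c_0$ by \eqref{vbound}. By \eqref{CBI}, the distance is at least
\[
e^{-b/c_0}\big(e^{-yv_{2t}(1)}-e^{-xv_{2t}(1)}\big)\ge e^{-x-b/c_0}(x-y)v_{2t}(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{feller}]
We first show that $\Pi_t$ is infinite for every $t>0$. As $\lambda\uparrow\infty$, the quantity $2U_t(\lambda)-U_t(2\lambda)=\int_0^\infty(1-e^{-\lambda u})^2\Pi_t(du)$ increases to $\Pi_t(0,\infty)$, and the same holds for $v_s$ and $\pi_s$. By monotone convergence,
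\[
\Pi_t(0,\infty)=\int_0^t\pi_s(0,\infty)\,ds .
\]
Suppose that this is finite for some $t>0$. After decreasing $t$, we may assume that $\Pi_t$ and $\pi_t$ are both finite. Then $U_t'(\lambda)=a_t+O(1/\lambda)$ and $g(\lambda)=h_t+O(1/\lambda)$ as $\lambda\to\infty$, where $h_t\le v_t(1)<1$. By \eqref{identity},
\[
\frac1{\varphi(\lambda)}=\frac{a_t}{1-h_t}+O(1/\lambda).
\]
Dominated convergence gives $\varphi(\lambda)=o(\lambda)$, which rules out $a_t=0$. Hence $\varphi(\infty)<\infty$, and
\[
\int_0^\infty(1-e^{-\lambda\xi})\,\nu(d\xi)=\lambda\big(\varphi(\infty)-\varphi(\lambda)\big)=O(1).
\]
This contradicts $\nu(0,\infty)=\infty$.

By Lemma \ref{levy}, $P_t(0,\cdot)$ thus has compound Poisson factors with L\'evy measure $f(u)\,du$ and $\|f\|_1$ arbitrarily large. Its singular part has mass at most $e^{-\|f\|_1}$ for each such $f$, so $P_t(0,\cdot)$ has a density. Therefore $\omega(u)=\tv{\delta_u*P_t(0,\cdot)-P_t(0,\cdot)}$ is bounded and continuous, with $\omega(0)=0$. By \eqref{CB} and \eqref{CBI},
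\[
\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le\int_{\R_+}\omega(u)\,Q_t(|x-y|,du).
\]
The right side tends to $0$ with $|x-y|$, because $Q_t(z,\cdot)\to\delta_0$ weakly as $z\to0$.
\end{proof}

\end{document}
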